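\documentclass[prd,amsmath,amssymb,floatfix]{revtex4}
\usepackage{slashed}
\def\al{\alpha}
\def\la{\lambda}
\def\ep{\varepsilon}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\D{{\rm d}}
\def\Ord{{\rm O}}
\def\tr{{\rm tr}}

\begin{document}

\title{Critical behaviour of reduced QED$_{4,3}$ at three loops\\
and the critical coupling of graphene}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gap generation in graphene at its Lorentz-invariant fixed point is governed by the mass anomalous dimension $\gamma_m$ of reduced QED$_{4,3}$, so far known to two loops. We compute $\gamma_m$ and the field anomalous dimension to three loops, in closed form and for any number $N$ of four-component fermions. In terms of the screened coupling $u=\tilde\al/\pi$ we find $\gamma_m=\frac83u+\frac{32}{27}u^2+62.646\,u^3$. The calculation is done in arbitrary dimension and reproduces the known three-loop results of quenched QED in four and six dimensions. It carries the gauge-invariant gap equation to next-to-next-to-leading order, where $\al_c=0.577$ for $N=2$ and $N_c=4.17$, against $1.22$ and $3.04$ at next-to-leading order. A second truncation of the same criterion gives $\al_c=1.17$ and $N_c=3.06$. The next-to-leading order values are therefore much less accurate than their weak gauge dependence suggested. The fixed point, $\al=1/137$, remains semi-metallic.
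\end{abstract}

\maketitle

\section{Introduction}

The low-energy electrons of undoped graphene are massless Dirac fermions with a long-range Coulomb interaction \cite{review}. Their velocity grows in the infra-red, and the flow ends at a Lorentz-invariant fixed point \cite{GGV}. There the system is described by reduced QED$_{4,3}$, or RQED$_{4,3}$, in which planar fermions exchange four-dimensional photons \cite{Marino,GGM,Teber12}. A long-standing question is how large the fine structure constant $\al$ must be for a gap to open. The answer is expressed by a critical coupling $\al_c$, and by the flavour number $N_c$ at which $\al_c$ diverges.

Gorbar, Gusynin and Miransky solved the Schwinger-Dyson (SD) equation of the model at leading order (LO) \cite{GGM}. Kotikov and Teber reached next-to-leading order (NLO) through a mapping to large-$N$ QED$_3$ \cite{KT16}. For $N=2$ they found $1.03<\al_c<1.08$, depending on the gauge, and $\al_c=1.2196$ once the gauge-dependent remainder is dropped. The latter value is the gauge-invariant NLO result \cite{GP,KT19,MT21}. It can be obtained from the mass anomalous dimension $\gamma_m$ alone, as shown by Gusynin and Pyatkovskiy for QED$_3$ \cite{GP} and by Metayer and Teber for reduced QED \cite{MT21}. This quantity is known to two loops in RQED$_{4,3}$ \cite{DGLW,MT21} and to order $1/N^2$ in QED$_3$ \cite{Gracey93,MT23}. The NLO correction more than doubles $\al_c$, so the next order is needed. To our knowledge it has not been computed.

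In the present paper we obtain $\gamma_m$ at next-to-next-to-leading order (NNLO). Sec.~\ref{sec:model} reduces the problem to ten graphs without fermion loops. Sec.~\ref{sec:cor} relates their anomalous dimensions to regularized integrals that need no counterterms. The first two orders are recovered in Sec.~\ref{sec:LO} and the third is computed in Sec.~\ref{sec:NNLO}, the main result being Eq.~(\ref{main}). We solve the gap equation in Sec.~\ref{sec:gap}, compare with other work in Sec.~\ref{sec:compare} and conclude in Sec.~\ref{sec:conclude}. We use Euclidean space and $\hbar=c=1$.

\section{The model}
\label{sec:model}

The action of RQED$_{4,3}$ is
\be
S=\sum_{\sigma=1}^N\int\D^3x\,\overline\Psi_\sigma\gamma_\mu D_\mu\Psi_\sigma+\frac14\int\D^4x\,F_{\mu\nu}^2 ,
\ee
with four-component spinors and $\al=e^2/(4\pi)$. In the plane, the photon propagator is proportional to $1/(2|k|)$. The coupling is not renormalized \cite{HH,TK18}, so anomalous dimensions do not depend on the scheme. Vacuum polarization only changes the amplitude of the propagator, replacing $\al$ by $\tilde\al$. The known one- and two-loop polarization operators \cite{Teber12,KT13,TK18} give
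\be
\frac1{\tilde\al}=\frac1\al+\frac{\pi N}4\left(1+{\cal C}\tilde\al+\Ord(\tilde\al^2)\right),\qquad {\cal C}=\frac{92-9\pi^2}{18\pi}.
\label{screen}
\ee

Up to three loops, closed fermion loops enter $\gamma_m$ only through Eq.~(\ref{screen}). Loops with three photon legs vanish by Furry's theorem. A loop tied to the open line by four photons starts at order $\al^4$. An insertion of the parity-even mass in a closed loop has zero trace. It is therefore enough to treat one fermion line with photons of strength $u=\tilde\al/\pi$.

We do this in arbitrary dimension $d>2$, with the notation
\be
\la=\frac d2-1,\qquad h=\la+1,\qquad l=\la-1,\qquad t=\frac1\la,\qquad w=\frac1h .
\ee
Let $\int_k=\int\D^dk/\Omega_d$, where $\Omega_d$ is the area of the unit sphere. In the Feynman gauge each photon contributes $u\int_k\delta_{\mu\nu}(k^2)^{-\la}$. The case $\la=1/2$ is RQED$_{4,3}$, and $\la=1$ is quenched QED$_4$.

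Absorbing a factor $i$ in the mass, we write the inverse propagator as $\slashed p+m-\Sigma$. Here $\Sigma$ is the sum of the one-particle irreducible strings $\gamma S\gamma\cdots S\gamma$, with $S(k)=(\slashed k-m)/k^2+\Ord(m^2)$. With $\tr\,1=1$, define at $p=m=0$
\be
W_S=-\tr\,\frac{\partial\Sigma}{\partial m},\qquad W_V=-\frac1d\,\tr\,\gamma_\sigma\frac{\partial\Sigma}{\partial p_\sigma}.
\ee
If the photon momenta are smoothly restricted to $\mu<|k|<\Lambda$, then $1+W_{S,V}\propto(\Lambda/\mu)^{\gamma_{S,V}}$. The exponent $\gamma_V$ is the field anomalous dimension, called $\gamma_\psi$ in \cite{MT21}, and
\be
\gamma_m=\gamma_S-\gamma_V .
\ee
The operator $\overline\Psi\Psi$ has dimension $d-1-\gamma_m$.

\section{Correspondence between anomalous dimensions and regularized integrals}
\label{sec:cor}

Give the $i$-th photon of an $L$-loop graph the index $\la+\ep_i$, with $\sum_i\ep_i=0$. The integrand is then still scale invariant. Let $\oint$ denote its integral with one photon momentum fixed to unit length, defined by analytic continuation. Let $\langle\cdots\rangle$ denote the average over permutations of the $\ep_i$, followed by $\ep_i\to0$ at fixed ratios. The coefficient of $u^L$ in $\gamma_{S}$ or $\gamma_V$ is
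\be
\gamma^{(L)}=\left\langle\oint W^{(L)}\right\rangle .
\label{master}
\ee
This formula combines three familiar devices: infra-red rearrangement \cite{Vlad}, analytic regularization \cite{Speer}, and the absence of subdivergences in a logarithm (see, {\it e.g.}, \cite{Eden}).

To derive it, let $\omega_L$ be the integrand at $\ep_i=0$, summed over labellings of the photons and averaged over their directions. It depends only on the differences of the variables $\theta_i=\ln|k_i|$. Suppose that the $\theta_i$ split into two distant clusters. By power counting and the Ward identity, the hard photons only renormalize $\overline\Psi\slashed D\Psi$ and $\overline\Psi\Psi$. All other operators, including four-fermion ones, are irrelevant for $d>2$. Hence $\omega_L$ tends to the product of the $\omega$'s of the two clusters, with exponentially small corrections.

The cumulants $\omega_L^c$, which generate $\ln(1+W)$, therefore decay exponentially with the separations. The coefficient of $\ln(\Lambda/\mu)$ is the convergent integral
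\be
\gamma^{(L)}=\frac1{L!}\int\D\theta_2\cdots\D\theta_L\;\omega_L^c .
\ee
With the factor $\exp(-2\sum_i\ep_i\theta_i)$ inserted, this integral is analytic near $\ep_i=0$. The difference $\omega_L^c-\omega_L$ is a sum of products. In each product one cluster can be translated freely, which gives a scaleless integral that vanishes upon continuation. This establishes Eq.~(\ref{master}).

At three loops the averages follow from $\ep_1+\ep_2+\ep_3=0$, which implies $\langle1/(\ep_i\ep_j)\rangle=0$ and $\langle\ep_j/\ep_i\rangle=-1/2$ for $i\ne j$. Put ${\cal P}=\frac13\sum_i1/\ep_i$ and $\phi_i=1+{\sf p}_i\ep_i+{\sf q}_i\ep_i^2+\cdots$. For distinct $i,j,k$,
\begin{subequations}
\label{FP}
\begin{align}
\left\langle\frac{\phi_1\phi_2\phi_3}{\ep_i\ep_j}\right\rangle&={\sf q}_k-\frac{{\sf q}_i+{\sf q}_j}2+{\sf p}_i{\sf p}_j-\frac{{\sf p}_k({\sf p}_i+{\sf p}_j)}2+({\sf p}_i+{\sf p}_j-2{\sf p}_k)\,{\cal P},\\
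\left\langle\frac{\phi_1\phi_2\phi_3}{\ep_i}\right\rangle&={\sf p}_i-\frac{{\sf p}_j+{\sf p}_k}2+{\cal P}.
\end{align}
\end{subequations}
The pole ${\cal P}$ must cancel in the sum over graphs, which provides a check.

We call the photon momenta $a,b,c$, with regulators $\ep_1,\ep_2,\ep_3$, and set
\be
x=a+b,\qquad y=a+c,\qquad q=a+b+c .
\ee
Capital letters denote squares: $A=a^2$, $X=x^2$, and so on. We fix $A=1$ when integrating. With $\eta=\ep+\delta$, the basic one-loop integral is \cite{CKT}
\be
\int_b\frac{(1,\;x_\mu)}{B^{\la+\ep}X^{1+\delta}}=(s,\;v\,a_\mu),\qquad
s(\ep,\delta)=\frac{\la}{2\eta(\la-\eta)}\,\frac{r(\ep)r(-\eta)}{r(-\delta)},\qquad
v(\ep,\delta)=\frac{\la-\delta}{h-\eta}\,s ,
\label{bubble}
\ee
where $r(z)=\Gamma(\la)\Gamma(1-z)/\Gamma(\la+z)$.

Integer shifts of the arguments of $r$ produce rational factors. After these are removed, two combinations remain. With $\Theta=\psi'(\la)-\psi'(1)$, two parallel loops give
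\be
r(\ep_2)r(-\ep_2)r(\ep_3)r(-\ep_3)=1-\Theta\,(\ep_2^2+\ep_3^2)+\cdots ,
\ee
and two nested loops give
\be
r(\ep_1)r(\ep_2)r(\ep_3)=1-\tfrac12\Theta\,(\ep_1^2+\ep_2^2+\ep_3^2)+\cdots .
\ee
By Eq.~(\ref{FP}), the first adds $\Theta$ times the coefficient of the double pole, and the second can be replaced by $1$.

\section{Leading and next-to-leading orders}
\label{sec:LO}

At one loop, Eq.~(\ref{master}) is an angular average. It gives $\gamma_S^{(1)}=2h$ and $\gamma_V^{(1)}=2\la^2/h$.

Beyond one loop we route $p$ through photon $a$, whose momentum becomes $a-p$. The emission of $a$ and $b$ in either order is described by
\be
V_{\mu\nu}=\gamma_\nu S(a)\gamma_\mu+\gamma_\mu S(b+p)\gamma_\nu .
\ee
The two graphs of order $u^2$ are
\be
\Sigma=\int_a\frac{\gamma_\mu S(a){\cal R}_\mu}{[(a-p)^2]^{\la+\ep_1}},\qquad
{\cal R}_\mu=\int_b\frac{\gamma_\nu\,(\kappa_V\slashed x-m\kappa_S)\,V_{\mu\nu}}{B^{\la+\ep}X^{1+\delta}} ,
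\label{twoloop}
\ee
with $\ep=\ep_2$, $\delta=0$ and $\kappa_V=\kappa_S=1$. We keep $\delta$ and $\kappa_{V,S}$ general for later use.

Put $g=v/(\la+\ep)$ and $f=\eta s/[\ep(\la+\ep)]$. For the weight $B^{-\la-\ep-1}X^{-1-\delta}$, Eq.~(\ref{bubble}) and its derivative with respect to $a$ give the integrals
\begin{gather}
x_\mu\to-(\la-\delta)f\,a_\mu,\qquad b_\mu\to-\ep f\,a_\mu,\qquad x_\mu b_\nu\to\frac g2\,(\delta_{\mu\nu}-2\eta\,a_\mu a_\nu),\nonumber\\
\frac{x\cdot b}B\to-\frac{(\la-\delta)(\la-\eta)f}{h+\ep},\qquad \frac{X\,a\cdot b}B\to\frac{\delta(\la-\delta)f}{h+\ep}.
\label{tensors}
\end{gather}
With $\gamma^\perp_\mu=\gamma_\mu-a_\mu\slashed a$, it follows that at $p=0$
\begin{align}
{\cal R}_\mu&=2\la g\kappa_V\left[\delta\,a_\mu\slashed a-(\ep+\eta)\gamma_\mu^\perp\right]-m\left(\rho_\perp\slashed a\gamma_\mu^\perp+\rho_\parallel a_\mu\right),\label{R}\\
\rho_\perp&=2hs\kappa_S-2\la v\kappa_V-2lf\left[(\la-\delta)\kappa_V-\ep\kappa_S\right],\nonumber\\
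\rho_\parallel&=2hs\kappa_S-2\la v\kappa_V-2hf\left[(\la-\delta)\kappa_V+\ep\kappa_S\right].\nonumber
\end{align}
In $W_V$, the derivative of the photon line gives a factor $2(\la+\ep_1)a_\sigma/A$. The derivative of $S(b+p)$ gives
\be
\frac{\partial S(b)}{\partial b_\sigma}\,\gamma_\nu\gamma_\sigma=-\frac{2l\,\gamma_\nu}B-\frac{4\,b_\nu\slashed b}{B^2}.
\label{dS}
\ee
Omitting the symbol $\oint$ from now on, we obtain
\begin{subequations}
\label{Wa}
\begin{align}
W_S&=2\la g\kappa_V\left[\delta-(d-1)(\ep+\eta)\right]+(d-1)\rho_\perp+\rho_\parallel,\\
hW_V&=-2\la(\la+\ep_1)g\kappa_V\left[\delta+(d-1)(\ep+\eta)\right]-4\la(\la-\delta)f\kappa_V\left[\la l+\frac{\la-\ep}{h+\ep}\right].
\end{align}
\end{subequations}
At two loops $\ep_1=-\ep$, and the average keeps the constant term in $\ep$. The result is
\be
\gamma_m=\frac{2(d-1)}h\,u+\frac{2(d-1)}{h^3}\,u^2+\cdots,\qquad
\gamma_V=\frac{2\la^2}h\,u+\frac{2\la(d-1)(1-\la-\la^2)}{h^3}\,u^2+\cdots .
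\label{low}
\ee
This agrees, for all $d$, with the quenched part of Eq.~(3.17) of \cite{MT21}.

\section{Next-to-next-to-leading order}
\label{sec:NNLO}

The ten irreducible three-loop graphs fall into three classes.
\begin{itemize}
\item[(a)] Two graphs have a self-energy inserted in the middle propagator of Eq.~(\ref{twoloop}).
\item[(b)] Four graphs have the structure $\overline{\cal R}_\mu S(a){\cal R}_\mu$, where the bar denotes the reversed string with $c$ in place of $b$.
\item[(c)] Four graphs are tetrahedral. Their sum has the structure $\overline V_{\mu\rho}\,S(y)\gamma_\nu S(q)\gamma_\rho S(x)\,V_{\mu\nu}$.
\end{itemize}
Under $\langle\cdots\rangle$ we freely use the mirror symmetry $b\leftrightarrow c$, $x\leftrightarrow y$, $\ep_2\leftrightarrow\ep_3$.

\subsection{Graphs that reduce to one-loop integrals}

Class (a) is given by Eq.~(\ref{Wa}) with
\be
\ep=\ep_2,\qquad\delta=\ep_3,\qquad\kappa_V=-2\la\,v(\delta,0),\qquad\kappa_S=2h\,s(\delta,0)-4\la\,v(\delta,0).
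\label{argsa}
\ee
In class (b), Eq.~(\ref{R}) is used with $\delta=0$ and $\kappa_{V,S}=1$, so that its massless part is $-4\la\ep g\gamma^\perp_\mu$. With subscripts indicating $\ep=\ep_2$ or $\ep_3$,
\begin{subequations}
\label{Wb}
\begin{align}
W_S^{(b)}&=8\la(d-1)\,\ep_3g_3\left[2\la\ep_2g_2-\rho_{\perp2}\right],\\
hW_V^{(b)}&=16\la^2(d-1)\,\ep_3g_3\left[(\la+\ep_1)\ep_2g_2+l^2f_2\right].
\end{align}
\end{subequations}
The $b_\nu$ term of Eq.~(\ref{dS}) has been left out of Eq.~(\ref{Wb}), because it cancels as follows.

In class (b) this term produces $S(a)\slashed bS(x)=S(a)-S(x)$, whose first part is scaleless. In class (c) it produces $S(y)\slashed bS(q)=S(y)-S(q)$. The $S(y)$ part cancels the remaining contribution of class (b). The $S(q)$ part is a nested one-loop integral.

Let us number the graphs of class (c) by their two outer propagators. Graph 1 has $S(a)$ and $S(a)$, graph 2 has $S(a)$ and $S(b)$, and graph 3 has $S(c)$ and $S(b)$. Graph 2 is counted twice, for its mirror image. In graph 2 the photon derivative produces $\slashed a\gamma_\mu\slashed a=2a_\mu\slashed a-A\gamma_\mu$, and then $S(x)\slashed aS(b)=S(b)-S(x)$. The $S(b)$ part is again nested. By Eq.~(\ref{tensors}), the nested terms add up to
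\be
hW_V^{(n)}=8\kappa_V\left[\frac{\la\delta(\la-\delta)f}{h+\ep}+\frac{h\delta-\la^2}{\la+\delta}\left((\la+\ep_1)v-\frac{(\la-\delta)(\la-\eta)f}{h+\ep}\right)\right],
\label{Wn}
\ee
with the arguments (\ref{argsa}). In order, they are the $S(q)$ part of graph 2, the $S(b)$ part of graph 2 with $b$ and $c$ relabelled, and the $S(q)$ part of graph 3.

\subsection{Tetrahedral graphs: numerators}

Number the five fermion propagators from left to right as slots $1,\dots,5$. Slot $0$ is the external position, which may hold the vector $\slashed a$ from the photon derivative. Each trace is a sum over pairings of the vectors in the occupied slots.

To find the coefficient of a pairing, set the paired vectors equal to orthonormal basis vectors. Any two crossing pairs of Dirac matrices, with indices $i$ and $j$, then give a factor $2\delta_{ij}-1$, and the three photon indices can be summed. For a set $I$ of slots let $[I]=(-1)^n(h-n)$, where $n$ pairs have exactly one member in $I$. The coefficient is $8$ times the usual sign of the pairing, times
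\begin{align}
\text{graph 1:}\quad&[05]\left([24]-[23][34]\right),\nonumber\\
\text{graph 2:}\quad&[05][23][345]-[125][23]-[245][05]+[135],\label{traces}\\
\text{graph 3:}\quad&-[123][234][345]+[14][345]+[25][123]+[03][234]-[135].\nonumber
\end{align}
Scalar products are eliminated by $2a\cdot b=X-A-B$, $2a\cdot c=Y-A-C$ and $2b\cdot c=Q-X-Y+A$. Terms containing $QX$ or $QY$ lead to scaleless integrals and are dropped.

Let ${\cal N}_{j,i}$ be the trace of graph $j$ with slots $0$ and $i$ empty. Let ${\cal N}_3$ be the trace of graph 3 with all six slots occupied. For example, ${\cal N}_{1,1}={\cal N}_{1,5}=-4\la h\,{\cal K}$ and ${\cal N}_{2,5}=4\la^2{\cal K}$, where
\be
{\cal K}=l\,(AQ+XY-BC)+(X+Y-B-C)(Q+A-B-C).
\ee
For a function $F$ of degree zero, define
\be
\{F\}=4\oint\frac F{XYQ\;A^{\la+\ep_1}B^{\la+\ep_2}C^{\la+\ep_3}}.
\ee
The remaining contributions of class (c) are then
\begin{subequations}
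\label{Wc}
\begin{align}
W_S^{(c)}&=\left\{{\cal S}-2\la h\,{\cal K}/A^2\right\},\\
hW_V^{(c)}&=(\la+\ep_1)\left\{{\cal A}-\la(\la+2)\,{\cal K}/A^2\right\}+2\la l\,\{{\cal B}\},
\end{align}
\end{subequations}
where
\be
{\cal S}=\sum_{i=2}^4\frac{{\cal N}_{1,i}}{4A^2}+\sum_{i=1}^5\left(\frac{{\cal N}_{2,i}}{2AB}+\frac{{\cal N}_{3,i}}{4BC}\right),\qquad
{\cal A}=\frac{{\cal N}_{2,1}}{2AB}-\frac{{\cal N}_3}{4ABC},\qquad
{\cal B}=\frac{{\cal N}_{2,5}}{4\la AB}+\frac{{\cal N}_{3,5}}{4\la BC}.
\ee
In the factor $\la(\la+2)$, the term $\la^2$ comes from graph 1 and the term $2\la$ from the $S(x)$ part of graph 2. The function ${\cal B}$ comes from the first term of Eq.~(\ref{dS}). Table~\ref{tab:num} lists ${\cal S}$, ${\cal A}$ and ${\cal B}$ as obtained from Eq.~(\ref{traces}).

\begin{table}
\caption{Coefficients of the monomials in ${\cal S}$, ${\cal A}$ and ${\cal B}$. Mirror images are identified.}
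\label{tab:num}
\begin{ruledtabular}
\begin{tabular}{llll}
 & ${\cal S}$ & ${\cal A}$ & ${\cal B}$\\ \hline
$1$ & $-\la^3-2\la^2+4\la-1$ & $l(\la^2-\la+2)$ & $-l(\la-2)$\\
$B/A$ & $2\la^3-12\la^2+6\la+2$ & $2\la^3-6\la^2-2\la+4$ & $\la(4-\la)$\\
$A/B$ & $-2\la^2l$ & $0$ & $-l$\\
$C/B$ & $-2\la$ & $0$ & $-1$\\
$C^2/AB$ & $2\la^2$ & $0$ & $\la$\\
$A^2/BC$ & $-\la^3+3\la^2-\la$ & $0$ & $0$\\
$Q/A$ & $\la^3+4\la^2-2\la-1$ & $\la^2+5\la-2$ & $-\la$\\
$Q/B$ & $4\la^2-8\la-2$ & $-2\la^3+2\la^2+2\la-4$ & $\la^2-2\la-1$\\
$QC/AB$ & $2\la$ & $4\la$ & $-\la$\\
$QA/BC$ & $\la^3-2\la^2+2\la+1$ & $-l^2(\la-2)$ & $l(\la-2)$\\
$Q^2/AB$ & $-2\la$ & $-4\la$ & $0$\\
$Q^2/BC$ & $\la^2+\la+1$ & $l(\la-2)$ & $1$\\
$X/A$ & $2\la^3+4\la^2-2\la-2$ & $-2hl(\la-2)$ & $-2\la$\\
$X/B$ & $4\la^3-8\la^2+6\la$ & $0$ & $1$\\
$X/C$ & $4\la^3-14\la^2+8\la+2$ & $-2l(\la^2-2\la+2)$ & $\la^2-2\la+2$\\
$XC/AB$ & $-2\la^2$ & $0$ & $-\la$\\
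$XB/AC$ & $-4\la^2-2\la$ & $-4\la$ & $-\la$\\
$XA/BC$ & $4\la^3-10\la^2+2\la$ & $0$ & $l$\\
$X^2/AB$ & $-2\la l^2$ & $0$ & $0$\\
$X^2/AC$ & $2\la^2$ & $2\la$ & $0$\\
$X^2/BC$ & $-2\la^3+6\la^2-2\la$ & $0$ & $0$\\
$XY/AB$ & $6\la^2-4\la-2$ & $2\la^3-6\la^2+10\la-4$ & $\la l$\\
$XY/BC$ & $-2\la l^2$ & $l^2(\la-2)$ & $-\la$\\
$X^2Y/ABC$ & $0$ & $-2\la^3+8\la^2-8\la+4$ & $0$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Tetrahedral graphs: integrals}

For $\Omega=A^iB^jC^k$ put $\delta_1=\ep_1-i$, $\delta_2=\ep_2-j$, $\delta_3=\ep_3-k$, and
\be
P=4\,s(\delta_2,0)\,s(\delta_3,0),\qquad U=\la^2\,r(\delta_1)r(\delta_2)r(\delta_3),\qquad\tau_n=\frac{1-\delta_n}{h-\delta_n}.
\ee
If the numerator cancels a fermion line, two applications of Eq.~(\ref{bubble}) give
\begin{gather}
\{Q\Omega\}=P,\qquad\{Q^2\Omega\}=(2\tau_2\tau_3-1)P,\nonumber\\
\{X\Omega\}=\frac U{\delta_2(\la-\delta_2)},\qquad\{XY\Omega\}=U,\qquad\{XY^2\Omega\}=(h-\delta_2)(\delta_2-1)U .
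\label{simple}
\end{gather}
A second power of $X$ can be replaced by $(1-\tau_2)A+B+\tau_2(C-Y)$, since $b$ averages to $-\tau_2y$ in the inner loop.

The other monomials are reduced by integration by parts \cite{CT}. Let $J_\beta=\int_b1/(B^\beta XQ)$, and let a superscript indicate a squared denominator. The identities generated by the vectors $b$, $x$ and $q$ are
\begin{align}
(d-2\beta-2)J_\beta+AJ^X_\beta+YJ^Q_\beta&=J^X_{\beta-1}+J^Q_{\beta-1},\nonumber\\
CJ^Q_\beta+(d-3-\beta)J_\beta+\beta AJ_{\beta+1}&=\int_b\frac{\beta/B+1/Q}{B^\beta Q},\\
CJ^X_\beta+(d-3-\beta)J_\beta+\beta YJ_{\beta+1}&=\int_b\frac{\beta/B+1/X}{B^\beta X}.\nonumber
\end{align}
Eliminating $J^X$ and $J^Q$, and evaluating the one-loop integrals on the right, gives for $\beta=\la+\delta_2$
\be
\int_b\frac{(\la-\delta_2)(B-X-Q)+\delta_2(A+Y-C)-\beta AY/B}{B^\beta XQ}=0 .
\ee
For $\Omega$ of degree $-1$, this identity and Eq.~(\ref{simple}) yield
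\be
\la\{B\Omega\}-\delta_2\{(B+C-A)\Omega\}=(\la-\delta_2)P-\left(\frac1{\delta_3}-\frac1{\la-\delta_3}\right)U .
\ee
We eliminate $\{C\Omega\}$ with the mirror equation and arrive at a first-order recurrence:
\be
(\la-\delta_2-\delta_3)\{B\Omega\}+\delta_2\{A\Omega\}=(\la-\delta_3)P-\frac{\la-\delta_2-\delta_3}{\delta_3(\la-\delta_2)}\,U .
\label{rec}
\ee

The choices $\Omega=1/A$, $B/A^2$, $C/A^2$, $1/B$ and $A/BC$ give in turn the monomials $B/A$, $B^2/A^2$, $BC/A^2$, $A/B$ and $A^2/BC$. The mirror recurrence with $\Omega=1/B$ and $C/AB$ gives $C/B$ and $C^2/AB$. Everything is thus expressed through $P$, $U$ and the finite integral $\{1\}$. The coefficients of $\{1\}$ are regular, so only its value $M$ at $\ep_i=0$ is needed.

As an example, $\Omega=1/A$ gives, with the factors $r$ understood,
\be
\{B/A\}=\frac{\la^2}{(\la+\ep_1)(\la-\ep_2)}\left(\frac1{\ep_2\ep_3}+\frac1{\ep_1\ep_3}\right)+\Ord(\ep).
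\ee
The first term is of parallel type and the second is nested, so Eq.~(\ref{FP}) gives $\langle\{B/A\}\rangle=2t^2+\Theta$. All the values are collected in Table~\ref{tab:int}. They hold for generic $\la$. Their poles at $\la=1$ cancel in Eq.~(\ref{Wc}).

\begin{table}
\caption{Finite parts of the integrals, with $z=1/l-1/l^2$. The last column is the finite part of $\langle\ep_1\{F\}\rangle$, given where it is needed. The integral $M$ occurs only for $F=1$, $A/B$ and $A^2/BC$, with coefficients $1$, $-l$ and $l(\la-2)$.}
\label{tab:int}
\begin{ruledtabular}
\begin{tabular}{llll}
$F$ & rational part of $\langle\{F\}\rangle$ & coefficient of $\Theta$ & $\langle\ep_1\{F\}\rangle$\\ \hline
$1$ & $0$ & $0$ & $0$\\
$B/A$ & $2t^2$ & $1$ & $-\frac32t$\\
$B^2/A^2$ & $2t^2-3t+1+3w-9w^2+11w^3-4w^4$ & $-1+4w-2w^2$ & $-\frac32t-1+8w-8w^2+3w^3$\\
$BC/A^2$ & $2t-1-3w-w^2+2w^3$ & $2w-1$ & $1-t+w-2w^2$\\
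$A/B$ & $z+1$ & $-\la$ & \\
$C/B$ & $z+2t^2-3t-1$ & $-1$ & \\
$C^2/AB$ & $z+2t^2-8t+1+6w-12w^2+4w^3$ & $1-4w$ & \\
$A^2/BC$ & $2z-2t$ & $\la^2-\la-1$ & \\
$Q/A$ & $0$ & $1$ & $-t$\\
$QB/A^2$ & $-w^3$ & $2w-1$ & $-t+3w-w^2$\\
$Q/B$ & $2t^2$ & $-1$ & $0$\\
$QC/AB$ & $2t^2-4t+4w-4w^2+w^3$ & $1-2w$ & $w^2-w$\\
$QA/BC$ & $0$ & $1$ & $t$\\
$Q^2/AB$ & $-2t+2w-2w^2$ & $1$ & $w-t$\\
$Q^2/BC$ & $2t^2$ & $-1$ & $-t$\\
$X/A$ & $2t^2$ & $0$ & $-\frac32t$\\
$XB/A^2$ & $1-5w^2+3w^3$ & $0$ & $-1+3w-2w^2$\\
$XC/A^2$ & $2t^2-t-1-w^2+w^3$ & $0$ & $-\frac32t+1+w-w^2$\\
$X/B$ & $z+1$ & $0$ & \\
$X/C$ & $2t^2$ & $0$ & $0$\\
$XC/AB$, $XA/BC$ & $z-t-1$ & $0$ & \\
$XB/AC$ & $-4w^2+2w^3$ & $0$ & $-\frac12t+2w-w^2$\\
$X^2/AB$ & $z+2t^2-2t+1$ & $0$ & \\
$X^2/AC$ & $2t^2-2w^2+w^3$ & $0$ & $-\frac32t+4w-2w^2$\\
$X^2/BC$ & $z+t-1$ & $0$ & \\
$XY/A^2$ & $-1-w+w^2$ & $0$ & $1-w$\\
$XY/AB$, $X^2Y/ABC$ & $0$ & $0$ & $-\frac12t$\\
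$XY/BC$ & $0$ & $0$ & $t$\\ \hline
${\cal K}/A^2$ & $2t-2w-14w^2+24w^3-8w^4$ & $2\la-8+12w-4w^2$ & $-2+10w-16w^2+6w^3$
\end{tabular}
\end{ruledtabular}
\end{table}

It remains to give $M$. In the notation of \cite{KT14,MT21}, $M=\Gamma(h)^2\,G(d,\la,1,\la,1,1)$. Here $G$ is the two-loop propagator integral with index $\la$ on two opposite lines and measure $\D^dk/\pi^{d/2}$ for each loop. Kotikov and Teber found \cite{KT14}
\be
G(3,\tfrac12,1,\tfrac12,1,1)=\frac8{3\pi}\left[\pi^2{\rm Cl}_2(\tfrac\pi2)+24\,{\rm Cl}_4(\tfrac\pi2)\right],\qquad
{\rm Cl}_{2k}(\tfrac\pi2)=\sum_{n\ge0}\frac{(-1)^n}{(2n+1)^{2k}},
\label{G}
\ee
so that $M=21.8499$ in three dimensions.

For other $d$, expand the photon lines $a=x-b$ and $c=q-x$ in Gegenbauer polynomials \cite{CKT} and integrate over $x$. This gives
\be
M=4\sum_{n\ge0}\frac\la{n+\la}\int_0^\infty\D\xi\left(\frac1{n+\la}+\xi\right)e^{-(n+\la)\xi}\cosh(l\xi)\;\overline{\left(\frac{C_n^\la(\cos\vartheta)}{\cosh\xi-\cos\vartheta}\right)},
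\label{Mseries}
\ee
where the bar is the average over directions. For $\la=1$ this average is $2e^{-(n+1)\xi}$, and $M=6\zeta_3$. For $\la=2$ it is $\frac23e^{-(n+1)\xi}[n+3-(n+1)e^{-2\xi}]$, and $M=4\zeta_3-\frac43$. For $\la=1/2$ it is the Legendre function $Q_n(\cosh\xi)$. The first two terms of the series are then $20.7496$ and $0.7858$. The large-$n$ form $\frac83(n+\frac12)^{-3}$ estimates the rest as $0.315$, in agreement with Eq.~(\ref{G}).

\subsection{Result and checks}

We apply Eq.~(\ref{FP}) to Eqs.~(\ref{Wa}), (\ref{Wb}) and (\ref{Wn}), and insert the two tables in Eq.~(\ref{Wc}). The rational parts and the poles are shown in Table~\ref{tab:sum}. Only class (c) contains $\Theta$ and $M$.

\begin{table}
\caption{Contributions of the three classes of graphs.}
\label{tab:sum}
\begin{ruledtabular}
\begin{tabular}{lll}
 & rational part & coefficient of ${\cal P}$\\ \hline
$W_S^{(a)}$ & $-8\la+6+4t+24w-24w^2+6w^3$ & $14\la^2-8\la+12-2t-20w+4w^2$\\
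$W_S^{(b)}$ & $4\la-18+30w-14w^2+2w^3$ & $8\la^2-28\la+24-28w+4w^2$\\
$W_S^{(c)}$ & $-2\la^3+6\la^2+18\la-10+6t+2t^2-38w+42w^2-12w^3$ & $-22\la^2+36\la-36+2t+48w-8w^2$\\ \hline
$hW_V^{(a)}+hW_V^{(n)}$ & $4\la^2-4\la-10+34w-40w^2+20w^3-4w^4$ & $10\la^3-12\la^2+24\la-32+40w-8w^2$\\
$hW_V^{(b)}$ & $4\la^2+2\la-8+12w-4w^2$ & $8\la^3-20\la^2+20\la-16+16w$\\
$hW_V^{(c)}$ & $2\la^2-22w+44w^2-32w^3+8w^4$ & $-18\la^3+32\la^2-44\la+48-56w+8w^2$
\end{tabular}
\end{ruledtabular}
\end{table}

Summing, we obtain the three-loop coefficients in any dimension:
\begin{subequations}
\label{general}
\begin{align}
\gamma_S^{(3)}={}&-2\la^3+6\la^2+14\la-22+10t+2t^2+16w+4w^2-4w^3\nonumber\\
&-\left(\la^5-6\la^4+5\la^3+3\la^2-15+12w\right)\Theta-l\left(\la^4-7\la^3+10\la^2+\la-1\right)M,\\
\gamma_V^{(3)}={}&10\la-12-6w+24w^2-12w^4+4w^5\nonumber\\
&+\left(\la^3+\la^2+2\la-10+22w-16w^2+4w^3\right)\Theta+\la^2l\,M .
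\end{align}
\end{subequations}
They pass three independent tests.
\begin{enumerate}
\item The pole ${\cal P}$ cancels identically in $\la$, separately in $W_S$ and in $W_V$.
\item For $d=4$ we have $\Theta=0$, and $M$ drops out. Then $\gamma_m^{(3)}=129/8$ and $\gamma_V^{(3)}=3/8$. With $u=2\bar\al$ and $\bar\al=\al/(4\pi)$, these are the known terms $129\bar\al^3$ and $3\bar\al^3$ of quenched QED$_4$ \cite{Tarasov,LV}.
\item For $d=6$ we have $\Theta=-1$ and $M=4\zeta_3-\frac43$, so that
\be
\gamma_m=\frac{10}3u+\frac{10}{27}u^2+\left(\frac{5815}{486}-20\zeta_3\right)u^3 .
\ee
This is the quenched part of Gracey's result for six-dimensional QED \cite{Gracey16}, whose convention corresponds to $-\gamma_m/2$ with $u$ the squared gauge coupling. This test involves the coefficients of both $\Theta$ and $M$.
\end{enumerate}

For RQED$_{4,3}$ we set $\la=1/2$ and $\Theta=\pi^2/3$. Our main result is
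\begin{subequations}
\label{main}
\begin{align}
\gamma_m&=\frac83\,u+\frac{32}{27}\,u^2+\gamma_3\,u^3+\Ord(u^4),\\
\gamma_3&=\frac{26911}{972}+\frac{5057}{2592}\,\pi^2+\frac{23}{48}\left[\pi^2{\rm Cl}_2(\tfrac\pi2)+24\,{\rm Cl}_4(\tfrac\pi2)\right]=62.6465 .
\end{align}
\end{subequations}
In terms of the unscreened coupling, Eq.~(\ref{screen}) gives
\be
\gamma_m=\frac83\,\frac\al\pi+\left(\frac{32}{27}-\frac{2\pi^2N}3\right)\frac{\al^2}{\pi^2}
+\left(\gamma_3-\frac{\pi^2(12-\pi^2)N}3+\frac{\pi^4N^2}6\right)\frac{\al^3}{\pi^3}+\Ord(\al^4).
\ee
The field anomalous dimension in the Feynman gauge is
\be
\gamma_V=\frac u3+\frac4{27}\,u^2-\left(\frac{529}{243}-\frac{25\pi^2}{648}+\frac M8\right)u^3+\Ord(u^4),
\ee
where the last bracket equals $4.527$. In other covariant gauges only the one-loop term changes \cite{JKT}.

\section{Gap equation}
\label{sec:gap}

The linearized SD equation has two power-law solutions, with exponents $\gamma_m$ and $1-\gamma_m$. A gap appears when they merge and become complex. This leads to the gauge-invariant condition \cite{GP,MT21}
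\be
\gamma_m(1-\gamma_m)=\frac14 ,
\label{gap}
\ee
whose left-hand side is expanded to the order considered. We adopt this criterion from those works and do not rederive it from the three-loop SD kernel. With Eq.~(\ref{main}) it reads
\be
\frac83\,u_c-\frac{160}{27}\,u_c^2+\left(\gamma_3-\frac{512}{81}\right)u_c^3=\frac14 .
\label{gapNNLO}
\ee
The first two terms reproduce the gauge-independent NLO equation of \cite{KT16}, with $\tilde\al_c=0.41828$.

The cubic in Eq.~(\ref{gapNNLO}) is strictly increasing, so there is exactly one real solution. It is $u_c=0.095604$, or $\tilde\al_c=0.30035$. Equation~(\ref{screen}) then gives
\be
\al_c=\frac1{3.3295-0.7986\,N},\qquad N_c=4.17 .
\label{alc}
\ee
For $N=1,2,3,4$ this yields $\al_c=0.395$, $0.577$, $1.07$ and $7.4$. The change from NLO is almost entirely due to $\gamma_3$. Without the two-loop polarization we would find $\al_c=0.569$ for $N=2$.

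Before truncation, Eq.~(\ref{gap}) is equivalent to $\gamma_m=1/2$. Solving this equation with the truncated $\gamma_m$ is a second approximation of the same formal order. Table~\ref{tab:alc} compares the two.

\begin{table}
\caption{Critical values from the two truncations. As in \cite{KT16}, the LO and NLO rows include one-loop screening. The NNLO row uses Eq.~(\ref{screen}).}
\label{tab:alc}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
 & \multicolumn{3}{c}{$\gamma_m(1-\gamma_m)=1/4$} & \multicolumn{3}{c}{$\gamma_m=1/2$}\\
 & $\tilde\al_c$ & $\al_c(N=2)$ & $N_c$ & $\tilde\al_c$ & $\al_c(N=2)$ & $N_c$\\ \hline
LO & $0.2945$ & $0.548$ & $4.32$ & $0.5890$ & $7.88$ & $2.16$\\
NLO & $0.4183$ & $1.220$ & $3.04$ & $0.5468$ & $3.87$ & $2.33$\\
NNLO & $0.3003$ & $0.577$ & $4.17$ & $0.4062$ & $1.17$ & $3.06$
\end{tabular}
\end{ruledtabular}
\end{table}

Both truncations lower $\al_c$ at NNLO by more than a factor of two. The ratio of the two estimates falls from $14$ at LO to $3.2$ at NLO and $2.0$ at NNLO. This spread is not a rigorous error bar. At $u_c$ the three-loop term of $\gamma_m$ is about one fifth of the one-loop term, but five times the two-loop term.

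The values of $N_c$ need a further caveat. For $\al\to\infty$ one has $N\tilde\al\sim1$, and the omitted terms of order $N\tilde\al^4$ count as $1/N^3$. Our $N_c$ is thus the NNLO value of the screened loop expansion used in \cite{KT16}. It is not a complete $1/N^3$ result for QED$_3$.

\section{Comparison with other results}
\label{sec:compare}

Kotikov and Teber noted that their NLO coupling lies close to several values found for the instantaneous Coulomb interaction \cite{KT16}. These include $0.92$ \cite{Gamayun} and $1.13$ \cite{Khv} from SD equations, and $1.11\pm0.06$ \cite{Drut} and $0.9\pm0.2$ \cite{BP} from lattice simulations. All four lie between our two NNLO estimates. The close numerical agreement at NLO, however, does not survive at the next order of the same gap equation.

The effective coupling $0.73$, inferred in \cite{KT16} from the velocity measured in suspended graphene \cite{Elias}, also lies between the two estimates. It is below every NLO value, but the fixed-point theory at NNLO no longer places it clearly on the semi-metallic side.

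For $\al\to\infty$, Eqs.~(\ref{screen}) and (\ref{main}) give
\be
\gamma_m=\frac{32}{3\pi^2N}+\frac{64(3\pi^2-28)}{9\pi^4N^2}+\Ord(N^{-3}),
\ee
which is Gracey's result for QED$_3$ \cite{Gracey93}. At order $1/N^3$, the three-photon graphs without further fermion loops contribute $64\gamma_3/(\pi^6N^3)\approx4.17/N^3$. A term of this size can shift the NLO value $N_c=2.85$ of QED$_3$ \cite{GP,KT19} considerably, unless the remaining graphs compensate it. We also recall that a lattice study of QED$_3$ found no condensate even for $N=1$ \cite{KN}. The criterion (\ref{gap}) itself may therefore be inadequate at infinite coupling. The anomalous dimensions (\ref{general}) and (\ref{main}) do not depend on it.

\section{Conclusion}
\label{sec:conclude}

We have computed the mass and field anomalous dimensions of RQED$_{4,3}$ to three loops for arbitrary $N$. They follow from a formula valid in any dimension, which also contains the three-loop results of quenched QED in four and six dimensions. At NNLO the gauge-invariant gap equation gives $\al_c=0.577$ for graphene and $N_c=4.17$, while the alternative truncation gives $1.17$ and $3.06$. Even the smaller coupling is about eighty times $1/137$, so graphene at its fixed point stays gapless. A natural next step is the four-photon fermion loop, which is needed both at four loops and for the full $1/N^3$ correction in QED$_3$.

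\end{document}
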